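\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\arraystretch}{1.3}

\title{{\bf The Complete List of Hypergeometric Schr\"odinger and Klein-Gordon Equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Plastino and Rocca obtained the Schr\"odinger and Klein-Gordon equations, and a power-law deformation of each, from a hypergeometric differential equation. We determine all the equations that arise in this way, allowing any nonlinearity that is meromorphic in the logarithm of the field. The answer is an explicit list, with dihedral, tetrahedral and elliptic members besides the power laws. The sine-Gordon and massive $\phi^4$ equations are not in it.
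\vskip 3mm
\noindent Keywords: nonlinear Schr\"odinger equation, nonlinear Klein-Gordon equation, hypergeometric functions, q-exponential.
\end{abstract}

\section{Introduction}

Quantum wave equations are usually motivated by their plane waves. One writes down a wave obeying the de Broglie relations and asks which equation it satisfies. Nobre, Rego-Monteiro and Tsallis (NRT) \cite{NRT} reached nonlinear equations by replacing the exponential wave with a q-exponential. Plastino and Rocca \cite{PR1,PR2} then noticed that both profiles are hypergeometric. By eliminating the phase from the hypergeometric equation, they derived the two linear equations, a nonlinear Schr\"odinger equation and the NRT Klein-Gordon equation.

Their derivation uses only $e^z$ and $(1-z)^\rho$. Later papers propose further families of equations with q-exponential or q-Gaussian waves \cite{NP,PW,RC}, but we know of none that decides which other hypergeometric functions can be used. The question requires a global condition on the nonlinearity, since locally every invertible profile solves some equation \cite{CPP}.

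Here we settle it for nonlinearities that are meromorphic in the logarithm of the field. This class contains all meromorphic functions and all finite sums of complex powers times integer powers of the logarithm. Theorems \ref{tS} and \ref{tKG} give necessary and sufficient conditions in the form of explicit lists. Each listed equation has waves with the usual energy-momentum relation, and those of \cite{PR1} come from the first two entries.

The special functions in the lists are known. In particular, the two tetrahedral evaluations appear in \cite{V}, the elliptic entries go back to Briot, Bouquet and Schwarz (see \cite{Hille}), and the Gaussian is the familiar wave of the logarithmic equation \cite{BM}. What is new is the classification. The results of \cite{NPT} on autonomous equations concern algebraic nonlinearities only. We borrow from Eremenko \cite{E} the idea that uniqueness of a local expansion forces periodicity. His method assumes a single term of top degree, which our equation in general lacks.

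Section 2 eliminates the phase. Section 3 lists the Schr\"odinger equations, Section 4 finds the additional even waves, and Section 5 lists the Klein-Gordon equations. Section 6 concludes. Appendices A and B prove that the main table is complete, and Appendix C checks its entries.

\section{Hypergeometric derivations: eliminating the phase}

Consider the general equation of hypergeometric type,
\begin{equation}\label{H}
\sigma(z)y''+\tau(z)y'+\lambda y=0,\qquad
\sigma=\sigma_0+\sigma_1z+\sigma_2z^2\not\equiv0,\quad \tau=\tau_0+\tau_1z,
\end{equation}
with complex coefficients and with $\sigma,\tau$ not both constant. It includes Kummer's confluent equation. It also includes Gauss's equation with parameters $(\alpha,\beta;\gamma)$, for which $\sigma=z(1-z)$, $\tau=\gamma-(\alpha+\beta+1)z$ and $\lambda=-\alpha\beta$. At a simple root $e$ of $\sigma$ the exponents are $0$ and $\theta_e=1-\tau(e)/\sigma'(e)$.

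A \emph{profile} is a nonconstant local solution of some equation (\ref{H}). Two profiles are \emph{equivalent} if they are related by analytic continuation, an affine change of $z$ and a rescaling of $y$. A \emph{hypergeometric plane wave} is a field $y(z)$, where $y$ is a profile and
\begin{equation}\label{phase}
z=z_0+i\kappa(\vec k\cdot\vec x-\omega t).
\end{equation}
Here $z_0$ and $\kappa\ne0$ are complex, while $\vec k$ and $\omega\ne0$ are real. We say that a wave equation is \emph{hypergeometric} if it has such a solution locally.

Near a generic point $w=\log y$ is a coordinate, so $z$, $y'$ and $y''$ are functions of $w$. Let $\M$ be the field of functions of $y$ that are meromorphic in the whole $w$-plane. Zeros, poles and critical points of such functions always refer to that plane, and rescaling $y$ is a translation of it. Primes denote $d/dz$, dots denote $d/dw$, and $D=d/dy=e^{-w}d/dw$.

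\begin{lemma}\label{l1}
Let $\mathcal F\supset\M$ be a field of germs closed under $D$. If $g$ is algebraic over $\mathcal F$ and $Dg\in\mathcal F$, then $g\in\mathcal F$.
\end{lemma}
\begin{proof}
Differentiate the minimal equation $g^n+c_1g^{n-1}+\dots=0$. The result has lower degree, so its leading coefficient $nDg+Dc_1$ vanishes. Hence $g+c_1/n$ is constant.
\end{proof}

\begin{lemma}\label{l2}
If $y'$ is algebraic over $\M$, then either $z\in\M(y')$ or $y$ is equivalent to $1+e^z$.
\end{lemma}
\begin{proof}
The field $\M(y')$ is closed under $D$ and contains $y''=y'Dy'$. Read (\ref{H}) as a polynomial equation for $z$ over this field. If it is nontrivial, Lemma \ref{l1} applies, because $Dz=1/y'$. If it is trivial, then $\sigma_2y''=0$ and $\sigma_1y''+\tau_1y'=0$, so $y''/y'$ is constant. Then $y$ is equivalent to $z$, $e^z$ or $1+e^z$, and $z\in\M$ in the first two cases.
\end{proof}

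The \emph{exceptional profile} $1+e^z$ solves $zy''-zy'=0$. It has $y'=y''=y-1$.

\subsection{The Schr\"odinger case}

Let $G,K\in\M$ be nonconstant, put $H_0=-\frac{\hbar^2}{2m}\nabla^2$, and consider
\begin{equation}\label{S}
i\hbar\frac{\partial}{\partial t}G(\psi)=H_0K(\psi).
\end{equation}
The equation of \cite{PR1,PR2} has $G=\psi^q$ and $K=\psi$. That of NRT has $G=(2-q)\psi$ and $K=\psi^{2-q}$. Inserting (\ref{phase}) and integrating once, as in \cite{CPP}, gives the equivalent condition
\begin{equation}\label{Sred}
G(y)=\frac{\hbar k^2}{2m\omega}\,\kappa\,y'\,DK+C,
\end{equation}
with $C$ constant. Since $G$ is nonconstant, $k\ne0$ and $y'\in\M$. By Lemma \ref{l2}, \emph{a non-exceptional plane wave of (\ref{S}) has $z\in\M$}.

\subsection{The Klein-Gordon case}

Let $f\in\M$, $f\not\equiv0$, and consider
\begin{equation}\label{KG}
\frac1{c^2}\frac{\partial^2\phi}{\partial t^2}-\nabla^2\phi+\frac{m^2c^2}{\hbar^2}f(\phi)=0.
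\end{equation}
For a plane wave this reads
\begin{equation}\label{KGred}
f(y)=\frac{\hbar^2(\omega^2-c^2k^2)}{m^2c^4}\,\kappa^2y''.
\end{equation}
After rescaling $z$ we may suppose that $y''=f(y)$.

We first show that $y'$ is algebraic over $\M$. This is clear if $z$ is algebraic, so suppose that $z$ is transcendental. Then $\tau\not\equiv0$, since otherwise (\ref{H}) would be an algebraic equation for $z$. Thus $y'=-a(z)f-b(z)y$ with $a=\sigma/\tau$ and $b=\lambda/\tau$. Differentiating gives
\begin{equation}
f=-a'f-b'y+(a\,Df+b)(af+by).
\end{equation}
As $z$ is transcendental, it may be replaced here by any number at which $\sigma\tau\ne0$. At a pole of $f$ the term $a^2fDf$ would have higher order than all the others. So $f$ has no poles, and $y'^2=2\int f\,dy$ belongs to $\M$. This proves the claim.

Since $D(y'^2)=2f$, Lemma \ref{l1} now gives $y'^2\in\M$ in all cases. Let $y$ be non-exceptional. If $y'\in\M$, then $z\in\M$ by Lemma \ref{l2}. Otherwise $z=g_0+g_1y'$ with $g_0,g_1\in\M$. Both $Dz=1/y'$ and $D(g_1y')$ lie in $\M y'$, so $g_0$ is constant.

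Therefore \emph{a non-exceptional plane wave of (\ref{KG}) has $z\in\M$ or, after a translation of $z$, $z^2\in\M$}.

\section{The nonlinear Schr\"odinger equations}

We need the profiles for which $z=Z$ is an element of $\M$. From $y'=e^w/\dot Z$ one finds that (\ref{H}) is equivalent to
\begin{equation}\label{Z}
\frac{\ddot Z}{\dot Z}-1=\frac{\tau(Z)}{\sigma(Z)}\dot Z+\frac{\lambda}{\sigma(Z)}\dot Z^2 .
\end{equation}
The task is thus to find all nonconstant meromorphic solutions of (\ref{Z}).

They are given in Table \ref{T1}, in the following notation. The number $\mu\neq0$ is complex and $\rho=1/\mu$. Next, $T_n$ is the Chebyshev polynomial, and $Y=y-y_0$ with $y_0$ arbitrary. The Weierstrass functions satisfy $(D\wp_1)^2=4\wp_1^3-4\wp_1$ and $(D\wp_2)^2=4\wp_2^3-4$. Finally, $M$ is a M\"obius map. It is arbitrary in Nos.~11--14, and sends one of $0,1,\infty$ to $\infty$ in Nos.~15--18.

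\begin{table}[ht]
\centering\small
\begin{tabular}{r|l|l||r|l}
No.&$Z$&Equation, or $(\alpha,\beta;\gamma)$&No.&$Z$\\\hline
1&$\log y$&Kummer&11&$M(\log y)$\\
2&$1-y^\mu$&$(-\rho,\gamma;\gamma)$&12&$M(y^\mu)$\\
3&$\log^2y$&$4zy''+2y'=y$&13&$M((y-1)^n)$, $n\ge1$\\
4&$\frac14(2-y^\mu-y^{-\mu})$&$(\rho,-\rho;\frac12)$&14&$M(e^y)$\\
5&$(1-y^\mu)^2$&$(-\frac\rho2,\frac{1-\rho}2;\frac12)$&15&$M(\sin^2Y)$\\
6&$\frac12(1-T_n(y))$, $n\ge3$&$(\frac1n,-\frac1n;\frac12)$&16&$M(\wp_1(Y)^2)$\\
7&$\frac{27}4(y^{-2}-y^{-3})$&$(\frac13,\frac23;\frac32)$&17&$M(\wp_2(Y)^3)$\\
8&$\frac4{27}(y^2+y^{-1})^3$&$(\frac13,-\frac16;\frac23)$&18&$M(\frac12+\frac1{4i}D\wp_2(Y))$\\
9&$(y^4-1)(1-9y^4)^3/(64y^4)$&$(\frac14,-\frac1{12};\frac23)$&&\\
10&$(1-y^2)(1+3y^2)^3/(16y^2)$&$(\frac12,-\frac16;\frac23)$&&
\end{tabular}
\caption{Profiles with $z=Z\in\M$; $n$ is an integer. Some entries overlap.}\label{T1}
\end{table}

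\begin{theorem}\label{t1}
A profile has $z\in\M$ if and only if it is equivalent to an entry of Table \ref{T1}. It is among Nos.~1--10 if $\lambda\ne0$, and among Nos.~11--18 if $\lambda=0$.
\end{theorem}

The proof occupies the appendices. Together with (\ref{Sred}) and $y'=1/DZ$, it gives our first classification.

\begin{theorem}\label{tS}
Equation (\ref{S}) is hypergeometric if and only if, after a rescaling of the field,
\begin{equation}
G=\kappa\,\frac{DK}{DZ}+C,
\end{equation}
where $\kappa\ne0$ and $C$ are constants, and $Z$ is an entry of Table \ref{T1} or $Z=\log(y-1)$. The inverse function of $Z$, evaluated at (\ref{phase}), is then a solution for every $\vec k\ne0$, with $\hbar\omega=\hbar^2k^2/2m$.
\end{theorem}

No.~1 gives the linear equation. No.~2, with $\mu=1-q$, gives the equations of NRT and of Plastino and Rocca. The other entries lead outside that family. For $G=\psi$, the dihedral entry No.~4 yields
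\begin{equation}
i\hbar\frac{\partial\psi}{\partial t}=H_0\left(\frac{\psi^{1-\mu}}{1-\mu}-\frac{\psi^{1+\mu}}{1+\mu}\right),\qquad\mu\ne0,\pm1 .
\end{equation}
The tetrahedral entry No.~10 has $DZ=-(1-9y^4)^2/(8y^3)$ and yields
\begin{equation}
i\hbar\frac{\partial\psi}{\partial t}=H_0\left(\frac{81}7\psi^7-6\psi^3-\frac1\psi\right).
\end{equation}
This is solved for all $\vec x$ and $t$ by the Gauss function
$\psi=F\big(\frac12,-\frac16;\frac23;-\frac i8(\vec k\cdot\vec x-\omega t)\big)$.

Now take $K=\psi$, as in \cite{PR1}, and require $G$ to have no poles. This means that $DZ$ has no zeros. It excludes Nos.~3--10 and 15--18, and it forces $M(0)=\infty$ in No.~13 when $n\ge2$. Computing $1/DZ$ in the remaining cases gives the following.

\begin{corollary}
Let $G$ be entire in $\log\psi$. The equation $i\hbar\,\partial_tG(\psi)=H_0\psi$ is hypergeometric if and only if, after a rescaling of the field, $G=\kappa g+C$, where $g(y)$ is one of
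\begin{equation}\label{g}
y,\quad y\log^2y,\quad y^{1-\mu}(A+By^\mu)^2,\quad (y-1)^n\ \ (n\ge1),\quad e^{-y}(A+Be^y)^2 .
\end{equation}
\end{corollary}

\section{The q-Gaussian and the other even waves}

The Klein-Gordon equation also admits profiles with $z^2=S\in\M$ and $z\notin\M$. Then $S$ is not a square, so it has a zero or pole of odd order.

The conjugation $z\mapsto-z$ of $\M(z)$ changes the sign of $y'=2z/DS$ and fixes $y''$. Hence (\ref{H}) splits into $\sigma_1zy''+\tau_0y'=0$ and
\begin{equation}\label{even}
(\sigma_0+\sigma_2z^2)y''+\tau_1zy'+\lambda y=0 .
\end{equation}
If the first equation is nontrivial, multiplying it by $z$ puts it in the form (\ref{even}). So we may assume that (\ref{H}) is (\ref{even}). In the variable $s=z^2$ it becomes
\begin{equation}\label{s}
4s(\sigma_0+\sigma_2s)y_{ss}+2[\sigma_0+(\sigma_2+\tau_1)s]y_s+\lambda y=0 .
\end{equation}
This is again of the form (\ref{H}), so Theorem \ref{t1} applies to $S$. When $\sigma_0\ne0$, the point $s=0$ is a simple root with exponent $\frac12$.

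\emph{The case $\lambda\ne0$.} By Step 1 of Appendix A, $S$ is entire, and its multiple zeros can only be double. So it has a simple zero. There $y$ is a nonzero holomorphic function of $s$, and (\ref{s}) at $s=0$ shows that $\sigma_0\ne0$. Nos.~1 and 2 now give $S=\log y$ and $S=1-y^\mu$.

Each of Nos.~3--10 has two independent branches, which determine its equation. We need a singular point with exponent $\frac12$ that is attained simply. Such a point exists only in the following cases (see Appendix C for Nos.~7--10):
\begin{itemize}
\item $Z=0$ in No.~6; also $Z=1$ for odd $n$, which is equivalent by $y\mapsto-y$;
\item $Z=1$ in No.~5 with $\mu=2$, which is equivalent to No.~6 with $n=4$;
\item $Z=1$ in Nos.~7 and 8.
\end{itemize}

\emph{The case $\lambda=0$.} If $\sigma_0=0$, then $y=Az^\theta+B$ or $y=A\log z+B$. Our conditions then force $S=(y-1)^n$ with $n$ odd, up to equivalence.

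If $\sigma_0\ne0$, Appendix B shows that (\ref{s}) is Fuchsian and that all zeros of $S$ are double. So $S$ has a pole of odd order $n$, and the exponents at $0$, at $\infty$ and at the third point are $\frac12,\frac1n,\frac12-\frac1n$. For $n=1$ we may normalize $y'=(1-z^2)^{-3/2}$, whence $S=Y^2/(1+Y^2)$. For $n\ge3$, Appendix B leaves only $n=3$, which is No.~17 with $M(W)=1-1/W$.

\begin{table}[ht]
\centering\small
\begin{tabular}{r|l||r|l}
No.&$S$&No.&$S$\\\hline
19&$\log y$&23&$1-\frac4{27}(y^2+y^{-1})^3$\\
20&$1-y^\mu$&24&$(y-1)^n$, $n$ an odd integer\\
21&$1-T_n(y)$, $n\ge3$&25&$Y^2/(1+Y^2)$\\
22&$1-\frac{27}4(y^{-2}-y^{-3})$&26&$1-\wp_2(Y)^{-3}$
\end{tabular}
\caption{The remaining profiles, with $z^2=S\in\M$.}\label{T2}
\end{table}

Table \ref{T2} collects the results. Conversely, each entry solves an equation (\ref{s}) with $(\sigma_2,\tau_1)\ne(0,0)$, and so is a profile. For Nos.~19 and 20 take the Kummer or Gauss equation with $\gamma=\frac12$; these are the Gaussian and the q-Gaussian.

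\section{The nonlinear Klein-Gordon equations}

If $z=Z$ then $y'^2=(DZ)^{-2}$, and if $z^2=S$ then $y'^2=4S/(DS)^2$. In both cases $y''=\frac12D(y'^2)$. Combining (\ref{KGred}) with the two tables gives our second classification.

\begin{theorem}\label{tKG}
Equation (\ref{KG}) is hypergeometric if and only if, after a rescaling of the field,
\begin{equation}
f=-\kappa^2\frac{D^2Z}{(DZ)^3}\qquad\text{or}\qquad f=2\kappa^2D\!\left[\frac{S}{(DS)^2}\right].
\end{equation}
Here $\kappa\neq0$ is a constant, $Z$ is an entry of Table \ref{T1} or $Z=\log(y-1)$, and $S$ is an entry of Table \ref{T2}. The corresponding profile, evaluated at (\ref{phase}), is then a solution for every $\vec k$, with $\omega^2=c^2k^2+m^2c^4/\hbar^2$.
\end{theorem}

The function $f$ is free of poles exactly when $y'^2$ is. For Table \ref{T1} and the exceptional profile this leads back to (\ref{g}). For Table \ref{T2}, poles occur exactly at the zeros of $DS$ that are not double zeros of $S$. This excludes No.~21 (take $y=\cos\frac\pi n$), No.~23 (take $y=-1$), No.~24 with $n\ge3$, and No.~26 (take a pole of $\wp_2$). Evaluating the remaining entries, we obtain:

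\begin{corollary}
Let $f$ be entire in $\log\phi$. Equation (\ref{KG}) is hypergeometric if and only if, up to a factor and a rescaling of the field, $f$ is $g\,Dg$ with $g$ from (\ref{g}), or one of
\begin{equation}\label{f}
\begin{gathered}
y\log y,\qquad 2q\,y^{2q-1}-(1+q)y^q\ \ (q\ne1),\qquad 5y^4+2y^5,\\
(y-1)^{2j}\ \ (j=0,1,\dots),\qquad Y(1+Y^2)^2 .
\end{gathered}
\end{equation}
\end{corollary}

The NRT nonlinearity $q\phi^{2q-1}$ comes from $g=y^q$. The last function in (\ref{g}) gives Liouville's equation and the double sine-Gordon equation with $f=2\sin\phi+\sin2\phi$. No.~22 says that $y=F(\frac13,\frac23;\frac32;1-z^2)$ obeys $y''=\frac8{243}(5y^4+2y^5)$.

The corollary also shows what cannot be derived. If $AB\ne0$, the third and fifth functions in (\ref{g}) produce at least four distinct powers or exponentials in $g\,Dg$. If $AB=0$, they produce at most one. No other entry of (\ref{g}) or (\ref{f}) produces $\sin\phi$ or a combination of $\phi$ and $\phi^3$ with both coefficients nonzero. Hence \emph{neither the sine-Gordon equation nor the massive $\phi^4$ equation is hypergeometric}.

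\section{Conclusions}

We have found all equations (\ref{S}) and (\ref{KG}) that have a hypergeometric plane wave. The derivation of Plastino and Rocca extends well beyond the q-exponential, but it is rigid. When $\lambda\ne0$, every usable profile is elementary. When $\lambda=0$, the only others are inverses of three kinds of elliptic functions. Our lists do not cover damping terms, gradient nonlinearities in (\ref{KG}), phases that are not linear in $(\vec x,t)$, or hypergeometric equations of higher order.

\appendix

\section{Proof of Theorem \ref{t1} for $\lambda\ne0$}

Both completeness proofs use the following form of Wiman-Valiron theory \cite{Laine}. Let $Z$ be transcendental and entire, with central index $\nu(r)$. Let $r\to\infty$ outside a suitable set of finite logarithmic measure, and let $w$ maximize $|Z|$ on $|w|=r$. Then
\begin{equation}\label{WV}
\dot Z/Z\sim\nu(r)/w,\qquad \ddot Z/Z\sim(\nu(r)/w)^2 .
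\end{equation}
If $\nu(r)=O(r)$ for these radii, then $Z$ has exponential type.

\subsection*{Step 1. Poles, critical points and growth}

Write (\ref{Z}) as
\begin{equation}\label{poly}
\lambda\dot Z^3=\sigma(Z)(\ddot Z-\dot Z)-\tau(Z)\dot Z^2 .
\end{equation}
At a pole of order $n$, the left side has order $3n+3$ and the right side at most $3n+2$. So $Z$ is entire. If it is transcendental, dividing (\ref{poly}) by $Z^3$ and using (\ref{WV}) shows that $\nu(r)/r$ is bounded. So $Z$ has exponential type.

Suppose that $Z-e$ has a zero of order $n\ge2$. There the left side of (\ref{Z}) has a simple pole with residue $n-1$. If $\sigma(e)\ne0$, the right side is regular. If $e$ is a double root, the right side has a pole of order $n+1$ or $2$, according as $\tau(e)\ne0$ or $\tau(e)=0$. Hence $e$ is a simple root, and comparing residues gives $\theta_e=1/n$.

Thus over a critical value $e$ every point has multiplicity $1$ or $n_e=1/\theta_e$. At a simple point, the exponential of the local inverse of $Z$ is a solution holomorphic at $e$. Such a solution is unique up to a factor, because $\theta_e$ is not an integer. Therefore \emph{two simple points over the same critical value differ by a period of $Z$}.

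\subsection*{Step 2. $Z$ is periodic or a polynomial}

Suppose that $Z$ is not periodic. Summing over the critical values, put
\begin{equation}
L=\frac{\ddot Z}{\dot Z}-1-\sum_e\Big(1-\frac1{n_e}\Big)\frac{\dot Z}{Z-e}.
\end{equation}
The poles cancel at the multiple points, so $L$ has at most two poles by Step 1. Since $Z$ has finite order, the lemma on the logarithmic derivative \cite{Laine} shows that $L$ is a rational function of $w$. Writing $P=\dot Z$, we get from (\ref{Z})
\begin{equation}\label{L}
L(w)=\Phi(Z)P+\lambda P^2/\sigma(Z),
\end{equation}
with $\Phi$ rational.

We claim that $P$ is algebraic over $\C(Z)$. If $L$ is constant, this is (\ref{L}). Otherwise $w$ is algebraic over $\C(Z,P)$. Assume that $P$ is transcendental over $\C(Z)$, and expand $w$ as a Puiseux series in increasing powers of $P$, with coefficients algebraic over $\C(Z)$. By (\ref{Z}), $dP/dz=1+O(P)$. The derivation $d/dz$ acts on the series term by term, since derivations extend uniquely to algebraic extensions.

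If the series starts with a negative power of $P$, its derivative starts with an exponent below $-1$. Otherwise all exponents of the derivative exceed $-1$. Both alternatives contradict $dw/dz=1/P$, and the claim follows.

If $Z$ were transcendental, it would take some generic value infinitely often, and $\dot Z$ would have only finitely many values at those points. Two of the points would carry the same initial data for (\ref{Z}), making $Z$ periodic. So $Z$ is a polynomial, of degree $d$ say.

The case $d=1$ is No.~1. For $d\ge2$, compare degrees in (\ref{poly}). If $\deg\sigma=2$, the term of degree $3d-1$ cannot cancel. So $\sigma_2=0$, and then a term of degree $3d-2$ cannot cancel unless $\tau_1=0$. Thus $\deg\sigma=1$ and $3d-3=2d-1$. Hence $d=2$, which is No.~3.

\subsection*{Step 3. The periodic case}

Let $2\pi i\rho$ be a primitive period, and put $u=e^{w/\rho}$, so that $y=u^\rho$. Exponential type implies that $Z=R(u)$ with $R$ a Laurent polynomial. Let $d$ be its degree as a rational map. Degree one gives No.~2, and degree two gives No.~4 or No.~5. Assume from now on that $d\ge3$.

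The branches $u_1,\dots,u_d$ of $R^{-1}$ give lines $\C u_j^\rho$ in the solution space of (\ref{H}). These lines are distinct. Indeed, $u_i=\zeta u_j$ implies $R(\zeta u)=R(u)$, and then $\zeta=1$ by primitivity.

All solutions therefore have power growth, so (\ref{H}) is Fuchsian. As $\lambda\ne0$, this forces $\deg\sigma=2$. Primitivity also shows that $R$ has a critical point in $\C^*$. By Step 1 the roots of $\sigma$ are simple. We may thus take Gauss's equation, whose solutions at infinity start with $z^{-\alpha}$ or $z^{-\beta}$, and for which
\begin{equation}\label{Fuchs}
\theta_0+\theta_1+\alpha+\beta=1 .
\end{equation}

The monodromy permutes the $d$ lines as it permutes the $u_j$, and it does so by M\"obius maps. A M\"obius map permuting at least three points has finite order, so it is conjugate to a rotation. Consequently, \emph{its cycles all have the same length, apart from at most two fixed points}. We distinguish three cases.

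\medskip\noindent\emph{(i) $\theta_0=\theta_1=\frac12$.}
With $z=\sin^2(\varphi/2)$ the equation becomes $y_{\varphi\varphi}+\alpha^2y=0$. A pure exponential would give $d=2$, so up to a factor $y=\cos\alpha(\varphi-\varphi_0)$. At every point $\varphi_0+j\pi/\alpha$, $j\in\mathbb Z$, we have $y\ne0$ and $y_\varphi=0$. Since $z=Z(\log y)$, also $z_\varphi=0$ there. Hence $\varphi_0\in\pi\mathbb Z$ and $1/\alpha=\pm n$. Then $\cos\varphi=\pm T_n(y)$, which is No.~6.

\medskip\noindent\emph{(ii) $R$ has poles at both $0$ and $\infty$.}
Let their orders be $j_0$ and $j_\infty$. By the Riemann-Hurwitz formula, $R$ has $d$ critical points in $\C^*$, counted with multiplicity. One fibre holds at most $d-1$ of them, so both $0$ and $1$ are critical values. Over $e=0,1$ there are $N_e\ge1$ points of multiplicity $n_e$, and $\epsilon_e\le1$ simple points. From $d=N_en_e+\epsilon_e$ and $d=\sum N_e(n_e-1)$ we get
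\begin{equation}\label{count}
N_0(n_0-2)+N_1(n_1-2)=\epsilon_0+\epsilon_1\le2 .
\end{equation}

The two poles give solutions starting with $z^{-\rho/j_0}$ and $z^{\rho/j_\infty}$. So (\ref{Fuchs}) becomes
\begin{equation}
\delta:=1-\frac1{n_0}-\frac1{n_1}=\rho\Big(\frac1{j_0}-\frac1{j_\infty}\Big).
\end{equation}
If $\delta=0$ we are in case (i). Otherwise $j_0\ne j_\infty$, so one of these cycle lengths equals $1$. Replacing $u$ by $1/u$ if necessary, we have $j_\infty=1$, $j_0=d-1$ and
\begin{equation}\label{ab}
\alpha=\delta\,\frac{d-1}{d-2},\qquad\beta=-\frac{\delta}{d-2}.
\end{equation}
The $(d-1)$-th power of the monodromy at infinity fixes all $d$ lines, so it is scalar. Therefore $(d-1)(\alpha-\beta)$ is an integer.

Taking $n_0\ge n_1$, the solutions of (\ref{count}) with $\delta\ne0$ are
\[
(n_0,n_1,d)=(3,2,3),\ (3,2,4),\ (3,3,4),\ (4,2,5),\ (3,2,7).
\]
For the last two, $(d-1)(\alpha-\beta)$ equals $\frac53$ and $\frac75$, so they are impossible. For the first three, (\ref{ab}) gives the parameters of Nos.~8, 9 and 10. There is a simple point over $1$, $0$ and $0$ respectively. Hence a branch of $y$ is the solution holomorphic at that singular point, which is unique up to a factor. The tabulated profile has the same property, so the two are equivalent.

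\medskip\noindent\emph{(iii) $R$ has one pole, which we place at $\infty$.}
The monodromy at infinity is a $d$-cycle. In a suitable coordinate the $d$ lines are thus the vertices of a regular polygon. A M\"obius map permuting them preserves their circle, and so acts as a symmetry of the polygon. The product of the monodromies at $0$ and $1$ is a rotation, so they are both rotations or both reflections.

Suppose that they are rotations. By Riemann-Hurwitz they have $d+1$ cycles in total, while a nontrivial rotation has at most $d/2$. So one of them is trivial, and $y$ is equivalent to $(1+z^{1/d})^\rho$. If $\rho\ne1$, its expansion contains the exponents $0,1/d,2/d$. These are distinct modulo $1$, which is impossible for an equation of order two. If $\rho=1$, constants are solutions and $\lambda=0$. This alternative is therefore excluded.

Suppose that they are reflections. Each has a 2-cycle. If both fibres contain a double point in $\C^*$, we are in case (i). Otherwise one fibre, say that over $0$, has $u=0$ as its only double point. Its $d-2$ simple points give distinct lines of solutions holomorphic at $0$. The monodromy there is nontrivial, so $d=3$. After rescaling $u$, we have $R=\frac{27}4u^2(1-u)$.

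Now $\theta_0=\rho/2$ and $\theta_1=\frac12$. At infinity $u=Cz^{1/3}+\frac13+\cdots$, so $y$ contains both $z^{\rho/3}$ and $z^{(\rho-1)/3}$. Hence $\alpha+\beta=(1-2\rho)/3$, and (\ref{Fuchs}) gives $\rho=-1$. This is No.~7. \qed

\section{Proof of Theorem \ref{t1} for $\lambda=0$}

Put $\eta=\tau/\sigma=-y''/y'$. Equation (\ref{Z}) reads
\begin{equation}\label{eta}
\ddot Z/\dot Z-1=\eta(Z)\dot Z .
\end{equation}
This form is preserved by M\"obius changes of $z$, with a new rational $\eta$. Call a point of the sphere singular if $\eta$, computed in a local coordinate, has a pole there. There are at most three such points, and if there are three, one of them is $\infty$ in the original variable.

\emph{An irregular point.} Suppose that one of these poles is multiple. Move it to infinity, so that $\eta(z)\sim Cz^j$ with $j\ge0$. The left side of (\ref{eta}) has only simple poles, so $Z$ is entire. If $Z$ were transcendental, (\ref{WV}) and (\ref{eta}) would give $|Z\eta(Z)|=O(r)$ at points of maximum modulus, which is impossible. So $Z$ is a polynomial. Letting $w\to\infty$ in (\ref{eta}) shows that it is linear. This is No.~11, and there is no other singular point.

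\emph{The Fuchsian case.} Near each point $e$, the differential $dy$ is $\zeta^{\theta_e-1}d\zeta$ times a unit, where $\zeta$ is a local coordinate. The singular points are those with $\theta_e\ne1$, and $\sum(1-\theta_e)=2$. If $Z$ takes the value $e$ with multiplicity $n$, comparing residues in (\ref{eta}) gives $\theta_e=1/n$.

If there are at most two singular points, move them into $\{0,\infty\}$. Then $y=A\log z+B$, which is No.~14, or $y=Az^\theta+B$. In the latter case $B=0$ gives No.~12. For $B\ne0$, the function $(e^w-B)^{1/\theta}$ is meromorphic only if $1/\theta$ is an integer, which gives No.~13.

If there are three singular points, then $\sum\theta_e=1$. Each is either omitted by $Z$, in which case we set $n_e=\infty$, or always taken with multiplicity $n_e=1/\theta_e\ge2$. Nevanlinna's theorem on ramified values \cite{Hay} gives $\sum(1-1/n_e)\le2$. So at most one point is omitted, and in that event the other two have $n_e=2$. The possible triples of exponents are therefore
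\begin{equation}\label{triples}
(\tfrac12,\tfrac12,0),\quad(\tfrac14,\tfrac12,\tfrac14),\quad(\tfrac13,\tfrac12,\tfrac16),\quad(\tfrac13,\tfrac13,\tfrac13).
\end{equation}
The exponents determine $y$ up to $y\mapsto Ay+B$. By Appendix C, these triples give Nos.~15--18. \qed

\section{Verification of Table \ref{T1}}

Nos.~1 and 2 are the profiles of \cite{PR1}. Nos.~3 and 5 are $e^{\sqrt z}$ and $(1+\sqrt z)^\rho$, and are checked by substitution. Nos.~4 and 6 follow from the change of variable in case (i) of Appendix A.

For Gauss's equation, (\ref{Z}) takes the form
\begin{equation}\label{check}
\frac d{dw}\log\frac{\dot Z}{Z^{1-\theta_0}(1-Z)^{1-\theta_1}}-1=\frac{\alpha\beta\,\dot Z^2}{Z(Z-1)},
\end{equation}
with $\theta_0=1-\gamma$ and $\theta_1=\gamma-\alpha-\beta$. For Nos.~7--10 it follows from these factorizations.

\begin{center}\footnotesize
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{r|c|c|c|c}
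No.&$v$&$1-Z$&$\dot Z$&Both sides of (\ref{check})\\\hline
7&$y^{-1}$&$\dfrac{(2-3v)^2(1+3v)}4$&$-\dfrac{27v^2(2-3v)}4$&$-\dfrac{6v^2}{(1-v)(1+3v)}$\\
8&$y^3$&$-\dfrac{(1-2v)^2(4+v)}{27v}$&$-\dfrac{4(1+v)^2(1-2v)}{9v}$&$-\dfrac{2(1+v)}{4+v}$\\
9&$y^4$&$\dfrac{(1+18v-27v^2)^2}{64v}$&$\dfrac{(1-9v)^2(1+18v-27v^2)}{16v}$&$-\dfrac{1-9v}{3(1-v)}$\\
10&$y^2$&$-\dfrac{(1+v)(1-3v)^3}{16v}$&$-\dfrac{(1-9v^2)^2}{8v}$&$-\dfrac{1-9v^2}{3(1-v^2)}$
\end{tabular}
\end{center}

In No.~11, $y''/y'$ is either constant or a linear function divided by $(z-e)^2$. In Nos.~12--14, $y'$ is a constant times a product of at most two powers $(z-e)^{\theta_e-1}$.

In Nos.~15--18, let $W$ be the argument of $M$. The differential equations of $\sin$, $\wp_1$ and $\wp_2$ give $DW=CW^{1-\theta_0}(1-W)^{1-\theta_1}$, where $(\theta_0,\theta_1,\theta_\infty)$ runs through (\ref{triples}). Since $M$ sends one singular point to infinity, $y'$ is again a product of two powers. Thus Nos.~11--18 all solve equations (\ref{H}) with $\lambda=0$.

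\end{document}
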